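# Infinitely many Yang–Mills connections in every topological class for generic Dirichlet data on the four-ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for a $C^\infty$-generic $SU(2)$ connection on $S^3$, the Yang–Mills Dirichlet problem on the four-ball has solutions of arbitrarily large energy in every topological class. No smallness or symmetry is assumed. We also prove the small-coupling conjecture of Isobe and Marini: for each class and each $N$, an open dense set of boundary data admits at least $N$ non-minimizing solutions in that class for all sufficiently small couplings.

## 1. Introduction

Let $B\subset\mathbb R^4=\mathbb H$ be the open unit ball and $\iota:S^3\to\bar B$ the inclusion. Identify $SU(2)$ with the unit quaternions and give $\mathfrak g=\operatorname{Im}\mathbb H$ the Euclidean norm. The energy is $E(A)=\int_B|F_A|^2$. In this normalization an instanton on $\mathbb R^4$ has energy $4\pi^2$. Let $\mathcal X=\Omega^1(S^3;\mathfrak g)$, with the $C^\infty$ topology.

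An $SU(2)$ bundle over $\bar B$ with a trivialization over $S^3$ has a *degree* $k\in\mathbb Z$. Let $\mathcal A_k(\gamma)$ be the space of smooth connections of degree $k$ with $\iota^*A=\gamma\in\mathcal X$. We choose the sign of $k$ so that
$$\|F_A^+\|_2^2-\|F_A^-\|_2^2=4\pi^2(k+\operatorname{cs}(\gamma)),$$
where $\operatorname{cs}$ is the Chern–Simons functional. The Dirichlet problem is to solve $d_A^*F_A=0$ in $\mathcal A_k(\gamma)$. The problem with coupling $\epsilon$ and datum $\gamma$ is equivalent to this problem with datum $\epsilon\gamma$.

Isobe and Marini measure $k$ relative to an absolute minimizer. This shifts the labels by an integer, which is zero for $\epsilon\gamma$ when $\epsilon$ is small. Our multiplicity conclusions are unaffected.

### Previous results

Marini [M] proved that an absolute minimizer exists. Isobe and Marini [IM0] obtained, for generic data, minimizers in infinitely many *different* classes. The energy-saving insertion of an instanton behind such results was recently revisited by Martinazzi and Rivière [MR].

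The best multiplicity result within *one* class that I know of is [IM, Part II, Theorem 3]. It treats $k=\pm1$ and small $\epsilon$, under inequalities on the singular values of a matrix determined by $\gamma$. It gives two solutions, and in one case three. It also shows that either some solution is non-minimizing or there are infinitely many minimizers. Conjecture 8.1 of that paper predicts multiple solutions in every class, for small $\epsilon$ and "a rather general family of boundary values".

Later work on configurations of instantons and anti-instantons has mainly found obstructions to gluing; see Yin [Y] and Waldron–Yin [WY].

### New results

Nondegeneracy is defined in §2.

**Theorem 1.** *For every $k\in\mathbb Z$ and $E_0>0$, the set of $\gamma\in\mathcal X$ for which $\mathcal A_k(\gamma)$ contains a nondegenerate Yang–Mills connection of energy greater than $E_0$ is open and dense.*

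*Consequently, for $\gamma$ in a dense $G_\delta$ subset of $\mathcal X$, every class $\mathcal A_k(\gamma)$ contains infinitely many gauge-inequivalent non-minimizing Yang–Mills connections, with unbounded energies.*

**Theorem 2.** *For every $k\in\mathbb Z$ and $N\ge1$ there is an open dense set $\mathcal U_{k,N}\subset\mathcal X$ with the following property. For each $\gamma\in\mathcal U_{k,N}$ there are integers $n_0<\dots<n_N$ such that, for all sufficiently small $\epsilon>0$, the class $\mathcal A_k(\epsilon\gamma)$ contains Yang–Mills connections of energies*
$$4\pi^2n_j+o(1),\qquad j=0,\dots,N.$$
*In particular, at least $N$ of them are non-minimizing.*

Thus for $\gamma$ in the dense $G_\delta$ set $\bigcap_{k,N}\mathcal U_{k,N}$, the number of solutions in each class tends to infinity as $\epsilon\to0$. This proves the conjecture.

Some restriction on $\gamma$ is necessary, since flat data admit only flat solutions [I]. Our hypothesis is genericity. Unlike the hypothesis of [IM], it is not an explicit inequality for a given datum.

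### Method

Donaldson's Runge theorem approximates any datum by the boundary value of a self-dual connection, but gives no control of the degree. To lower the degree one must attach anti-instantons, and this requires *balanced points* of the curvature.

The main new step, Proposition 5, shows that one suitably placed small instanton creates two balanced points. Attaching anti-instantons at one or both of them changes the total degree by $0$ or $-1$. Each such operation raises the energy and barely changes the boundary value.

Besides standard elliptic theory and the index theorem, we use the following three results.

**(D) Donaldson's approximation theorem [D].** Let $A$ be a self-dual $SU(2)$ connection over an open set $U\subset S^4$, and let $K\subset U$ be compact. There are self-dual connections on $SU(2)$ bundles over $S^4$ which, after bundle identifications near $K$, converge to $A$ in $C^\infty(K)$. We need this only for a spherical shell, and only for Theorem 1.

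**(LM) The Lax–Malgrange theorem** (see [N, §3.10]). Let $D$ be an analytic elliptic operator between bundles of equal rank over a connected noncompact manifold $U$. Let $\Omega\subset U$ be open, and suppose $U\setminus\Omega$ has no compact component. Then every solution of $Da=0$ on $\Omega$ is a $C^\infty_{\rm loc}$ limit of solutions on $U$.

**(Br) A consequence of Brouwer's theorem.** Suppose a $C^1$ map $G$ between spaces of equal finite dimension has a nondegenerate zero $x_0$. If continuous maps $G_s$ converge uniformly to $G$ near $x_0$ as $s\to0$, then for small $s$ they have zeros $x_s\to x_0$.

The splicing method and the interaction function $H$ below go back to Taubes [T1, T2]. A one-bubble reduction for the Dirichlet problem is carried out in [IM]. We prove the versions we need.

## 2. Nondegenerate solutions

Put $Y(A)=d_A^*F_A$, and let $J_A$ be its linearization. The symbol $\#$ denotes a universal bilinear operation. Let $\mathcal H$ be the space of adjoint-valued $H^1$ one-forms with $\iota^*a=0$, normed by $\|a\|^2=\|\nabla_Aa\|_2^2+\|a\|_2^2$. The Kato and Sobolev inequalities give $\|a\|_4\le C\|a\|$, with $C$ independent of $A$.

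For any smooth $A$, define on $\mathcal H$
$$\mathcal E_A(a)=\tfrac12\|F_{A+a}\|_2^2+\tfrac12\|d_A^*a\|_2^2,$$
and let $L_A$ be its Hessian at $0$. Then
$$d\mathcal E_A(a)=Y(A)+L_Aa+R_A(a),\tag{1}$$
where $R_A(0)=0$ and, on the unit ball of $\mathcal H$,
$$\|R_A(a)-R_A(a')\|_{\mathcal H^*}\le C(\|a\|+\|a'\|)\|a-a'\|,$$
again with an absolute constant. The Weitzenböck formula on the ball reads
$$L_A(a,a)=\|\nabla_Aa\|_2^2+3\int_{S^3}|a|^2+\int_BF_A\#a\#a.\tag{2}$$
So $L_A$ is a compact perturbation of a coercive form, and has finite index and nullity.

A Yang–Mills connection is *nondegenerate* if $\ker L_A=0$. By (2), the trivial connection is nondegenerate.

**Lemma 1.**

(a) *If $a$ is a critical point of $\mathcal E_A$ and $\|a\|$ is less than an absolute constant, then $A+a$ is smooth and Yang–Mills.*

(b) *Let $A$ be a nondegenerate Yang–Mills connection. For every smooth one-form $c$ on $\bar B$ that is small in $C^2$, there is a nondegenerate Yang–Mills connection $A+c+a(c)$, where $a(c)\to0$ in $\mathcal H$ as $c\to0$. If $c$ ranges over a finite-dimensional space of solutions of $J_Ac=0$, then $a(c)$ depends smoothly on $c$ and is $O(|c|^2)$ in every $C^m$.*

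(c) *If $A$ is Yang–Mills on $\bar B$, its restriction to $\bar B_R$ is nondegenerate for all but finitely many $R\in(0,1)$.*

*Proof.* (a) The form $a$ weakly solves the elliptic problem
$$Y(A+a)+d_Ad_A^*a=0,\qquad \iota^*a=0,\qquad d_A^*a|_{S^3}=0.$$
The nonlinear terms are $a\#\nabla a$ and $a\#a\#a$. Treat them as linear terms with coefficients in $L^4$ and $L^2$, and split each coefficient into a bounded part and a small part. Linear theory gives $a\in W^{2,3/2}$, and bootstrapping gives smoothness.

Put $\xi=d_A^*a$ and pair the equation with $d_{A+a}\xi$. This gives
$$0=\langle d_A\xi,d_{A+a}\xi\rangle\ge(1-C\|a\|_4)\|d_A\xi\|_2^2,$$
so $\xi=0$.

(b) Apply the implicit function theorem to $d\mathcal E_{A+c}(a)=0$, and use (a) and elliptic regularity. If $J_Ac=0$, then $Y(A+c)=O(|c|^2)$.

(c) We adapt Smale's domain variation argument [S]. Suppose $R_1<\dots<R_N<1$ are degenerate radii, with nonzero kernel elements $a_j$. Applying $d_A^*$ to their equations and using $d_A^*J_A=0$ gives $d_A^*a_j=0$, and then $J_Aa_j=0$.

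Choose $\xi_j$ vanishing on $\partial B_{R_j}$ so that all components of $\tilde a_j=a_j-d_A\xi_j$ vanish there. Extend $\tilde a_j$ by zero. Integration by parts shows that the Hessian of $E$ vanishes on the span of the $\tilde a_j$. Subtracting forms $d_A\xi$ with $\xi\in H^2\cap H^1_0(B)$ does not change this Hessian. In this way we project the $\tilde a_j$ to $\ker d_A^*$, and $L_A$ vanishes on the span of the projections. If the projections are independent, then $N$ is at most the index plus the nullity of $L_A$, which proves (c).

Suppose instead that $\sum_{j\le m}c_j\tilde a_j=d_A\xi$, with $c_m=1$ and $\xi|_{S^3}=0$. Then $\xi=0$ outside $B_{R_m}$. Hence $a_m=d_A\xi'$ on an inner collar of $\partial B_{R_m}$, where $\xi'=\xi+\xi_m$ vanishes on that sphere.

Both $A$ and $a_m$ are analytic in local Coulomb gauges. A local solution of $d_A\xi'=a_m$ therefore continues along every path: integrate along rays in a coordinate ball and use the identity theorem. Since $B_{R_m}$ is simply connected, $\xi'$ extends over it. Then $\|a_m\|_2^2=\langle d_A^*a_m,\xi'\rangle=0$, a contradiction. ∎

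By *shrinking* a connection we mean pulling it back by $x\mapsto Rx$, with $R<1$ close to $1$, after extending the boundary trivialization to a collar. Shrinking preserves the degree and changes the boundary value and energy arbitrarily little. By (c), it can be used to make any Yang–Mills connection nondegenerate.

## 3. Poles, balanced points and splicing

Put $\omega^+=dx\wedge d\bar x$ and $\omega^-=d\bar x\wedge dx$. The three components of $\omega^\pm$ form an orthogonal basis of $\Lambda^\pm$, each with squared norm $8$.

For $z=(p,q)\in B\times(\mathbb H\setminus0)$, write $y=x-p$ and $r=|y|$. Define the *pole*
$$\theta_z^+=r^{-4}\,q\operatorname{Im}(\bar y\,dy)\,\bar q,\qquad\text{so that}\qquad d\theta_z^+=r^{-6}\,q\bar y\,\omega^+y\bar q.$$
Define $\theta_z^-$ by interchanging $y$ and $\bar y$. Then $*d\theta_z^\sigma=\sigma\,d\theta_z^\sigma$ for $\sigma=\pm$.

For a $\mathfrak g$-valued two-form $\Phi$, set
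$$H_\Phi^\sigma(p,q)=\tfrac18\langle\Phi(p),\,q\,\omega^{-\sigma}\bar q\rangle .$$
This depends only on $\Phi^{-\sigma}$. It is a traceless quadratic form in $q$, because
$$\sum_{e\in\{1,i,j,k\}}e\,\xi\,\bar e=0\qquad(\xi\in\mathfrak g).\tag{3}$$
Since $SO(3)$ spans the space of $3\times3$ matrices, the map $\Phi(p)\mapsto H^\sigma_\Phi(p,\cdot)$ is injective on $\Lambda^{-\sigma}\otimes\mathfrak g$. By dimension, it is an isomorphism onto the traceless quadratic forms on $\mathbb H$.

A *balanced point* of a self-dual form $\Phi$ is a critical point $(x,u)$ of $H^-_\Phi$ with $u\neq0$. This notion is gauge covariant, since
$$H^\sigma_{g^{-1}\Phi g}(x,u)=H^\sigma_\Phi(x,g(x)u).\tag{4}$$

The map $\xi\mapsto v\xi\bar v$ on $\mathfrak g$ has trace $4(\operatorname{Re}v)^2-|v|^2$. It follows that
$$H^-_{d\theta^+_{p,q}}(x,u)=H^+_{d\theta^-_{x,u}}(p,q)=W(x-p,\bar uq),\qquad
W(y,v)=\frac{4\langle v,y\rangle^2-|v|^2|y|^2}{|y|^6}.\tag{5}$$

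Let $\Phi$ be closed with $*\Phi=-\sigma\Phi$ on a closed ball $D$ containing $p$ in its interior. With $\nu$ the outer conormal,
$$\int_{\partial D}\langle\Phi,\nu\wedge\theta_z^\sigma\rangle=4\pi^2H_\Phi^\sigma(z).\tag{6}$$
Indeed, $d^*\Phi=0$ and $\langle\Phi,d\theta^\sigma_z\rangle=0$, so $D$ may be replaced by a small ball $B_r(p)$. By Stokes' theorem the integral is then $r^{-4}\int_{B_r(p)}\langle\Phi,q\omega^{-\sigma}\bar q\rangle$, and we let $r\to0$. The left side of (6) depends only on the tangential part of $\theta^\sigma_z$, modulo exact forms.

### Splicing

Consider signs $\sigma_i$ and parameters $z_i=(p_i,q_i)$, $1\le i\le n$, ranging over a compact set of configurations with distinct centres. Put $\theta_i=\theta^{\sigma_i}_{z_i}$. Fix $\rho$ so that the balls $B_{4\rho}(p_i)$ are disjoint and lie in $B$. Let $\chi_i$ be a radial cutoff equal to $1$ on $B_{2\rho}(p_i)$ and supported in $B_{3\rho}(p_i)$. For small $\lambda>0$ put
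$$\lambda_i=\lambda|q_i|,\qquad f=1-\sum_i\frac{\chi_i\lambda_i^2}{\lambda_i^2+|x-p_i|^2},\qquad w=\lambda+\min_i|x-p_i|.$$

We write background connections as one-forms in a global gauge, and carry their boundary trivialization along unchanged. Suppose $\alpha$ is smooth away from the centres and equals $\lambda^2\theta_i+b_i$ on $B_{2\rho}(p_i)$, with $b_i$ smooth. The *spliced connection* is $A'=f\alpha$. On $B_{2\rho}(p_i)$ it equals $I_i+fb_i$, where $I_i=f\lambda^2\theta_i$ is the standard instanton of sign $\sigma_i$ and scale $\lambda_i$.

For $\sigma_i=+$, put $\hat q=q_i/|q_i|$. The gauge transformation $\hat q\bar y/r$ takes $I_i+fb_i$ to
$$\frac{\operatorname{Im}(y\,d\bar y)+y\,\hat q^{-1}b_i\,\hat q\,\bar y}{\lambda_i^2+r^2}.$$
For $\sigma_i=-$, interchange $y$ and $\bar y$. We call this the *regular gauge*. It shows that $A'$ is smooth on a bundle whose degree has changed by $\sum\sigma_i$. For fixed $\lambda$ the transition functions depend smoothly on $z$, so the bundles for nearby parameters can be identified.

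We write $T=O_*(h)$ if $|\nabla^mT|\le C_mw^{-m}h$ for every $m$. Here we use the regular gauge where $r\le2\lambda$ and the original gauge where $r\ge\lambda$. All our spliced connections are $O_*(w^{-1})$. Hence covariant and ordinary derivatives give the same notion, and rescaled elliptic estimates on balls of radius comparable to $w$ are uniform in $\lambda$.

## 4. Gluing

### Adding instantons to a self-dual connection

**Lemma 2.** *Let $A$ be self-dual on $\bar B$, and let all $\sigma_i=+$. For small $\lambda$ there are self-dual connections $A_{\lambda,z}$, depending continuously on $z$, whose degree exceeds that of $A$ by $n$. Their boundary values tend to that of $A$ in $C^\infty$. For $\lambda\le r=|x-p_i|\le\rho$,*
$$F_{A_{\lambda,z}}=F_A+\lambda^2d\theta_i+O_*(\lambda^2r^{-3}+\lambda^4r^{-6}).\tag{7}$$
*These statements are uniform in $z$.*

*Proof.* Splice $\alpha=A+\lambda^2\sum\chi_i\theta_i$. Near $p_i$,
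$$F_{A'}^-=\big(df\wedge A+f[I_i\wedge A]+(f^2-f)A\wedge A\big)^-,$$
and away from the centres $A'=A+O_*(\lambda^2)$. Thus $F^-_{A'}=O_*(\lambda^2w^{-3})$.

We seek a solution $A'+d_{A'}^*u$, where $u$ is anti-self-dual and vanishes on $S^3$. By the Weitzenböck formula, the self-duality equation becomes
$$\nabla_{A'}^*\nabla_{A'}u=-2F^-_{A'}+F_{A'}^-\#u+\nabla_{A'}u\#\nabla_{A'}u.$$

We have $-\Delta(\lambda^2+r^2)^{-1/2}\ge(\lambda^2+r^2)^{-3/2}$. By Kato's inequality and the maximum principle, the Dirichlet inverse of $\nabla_{A'}^*\nabla_{A'}$ takes sections bounded by $w^{-3}$ to sections bounded by $Cw^{-1}$. Rescaled Schauder estimates make this inverse uniformly bounded between the corresponding weighted $C^{0,1/2}$ and $C^{2,1/2}$ spaces.

In these norms the three terms on the right are bounded by $C\lambda^2$, $C\lambda\|u\|$ and $C\lambda^{-1}\|u\|^2$. The contraction principle gives a solution of norm $O(\lambda^2)$, continuous in $z$. Bootstrapping gives $u=O_*(\lambda^2w^{-1})$.

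The boundary values therefore converge. For $\lambda\le r\le\rho$ we obtain
$$A_{\lambda,z}=A+\lambda^2\theta_i+O_*(\lambda^2r^{-2}+\lambda^4r^{-5}),$$
which implies (7). ∎

### Gluing with arbitrary signs

We treat two situations together. In each, all data depend continuously on a parameter $\tau$ in a compact set, with the $C^\infty$ topology on smooth forms.

* **Case I.** Here $\alpha=A+\lambda^2\sum\chi_i\theta_i$, where $A$ is a nondegenerate Yang–Mills connection with $A(p_i)=0$. Put $\beta=1$.
* **Case II.** Here $\alpha=\lambda^2\eta$ with $\eta=\sum\theta_i+h$, where $h$ is smooth on $\bar B$, $d^*dh=0$, and $(\eta-\theta_i)(p_i)=0$. Put $\beta=\lambda^2$ and $A=0$.

In both cases $b_i(p_i)=0$, and $\beta^{-1}b_i$ does not depend on $\lambda$.

**Lemma 3.** *For small $\lambda$ there is a continuous map $\tau\mapsto G_\lambda(\tau)\in\mathbb R^{8n}$ whose components satisfy, uniformly in $\tau$,*
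$$G_{\lambda,i}=\beta^{-1}\,dH^{\sigma_i}_{db_i}(z_i)+O(\lambda\log^2\lambda).$$
*Whenever $G_\lambda(\tau)=0$, the spliced bundle carries a smooth Yang–Mills connection with boundary value $\iota^*\alpha$ and energy $E(A)+4\pi^2n+o(1)$.*

*Proof.* Put $\ell=|\log\lambda|$. We omit the index $i$ when working near one centre.

**Step 1: the error.** Let $P$ be the second-order Taylor polynomial of $b$ at $p$. In both cases $d^*dP=0$ and $Y(b)=O(\beta\lambda^2)$. We claim that on $B_{2\rho}(p)$
$$Y(A')=J_I(fP)+O(\beta\lambda^2w^{-1}),\qquad J_I(fP)=O(\beta\lambda^2w^{-3}).\tag{8}$$

Write $Y(I+c)=J_Ic+N_I(c)$, with $N_I(c)=c\#\nabla_Ic+c\#c\#c$. For $r\ge\lambda$ we have $I=O_*(\lambda^2r^{-3})$ and $1-f=O_*(\lambda^2r^{-2})$. Consequently
$$J_I(fc)-d^*dc=O(\beta\lambda^2r^{m-4})\qquad\text{if }c=O_*(\beta r^m).$$
Apply this to $c=P$ with $m=1$, and to $c=b-P$ with $m=3$. Also $N_I(fb)-N_0(b)=O(\beta^2\lambda^2r^{-1})$. Since $d^*d(b-P)+N_0(b)=Y(b)$, this proves (8) for $r\ge\lambda$. For $r\le\lambda$, it follows from $fP=O_*(\beta\lambda)$ and $f(b-P)=O_*(\beta\lambda^3)$ in the regular gauge.

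Outside these balls $Y(A')=O(\beta\lambda^2)$. Hence
$$\|Y(A')\|_{\mathcal H^*}\le C\|Y(A')\|_{4/3}\le C\beta\lambda^2\ell.\tag{9}$$

**Step 2: the kernel on an instanton.** For $(e,v)\in\mathbb H^2$, define a vector field and a one-form by
$$X(y)=\begin{cases}\lambda e+yv,&\sigma=+,\\ \lambda e+\bar vy,&\sigma=-,\end{cases}\qquad Z_{e,v}=X\lrcorner F_I .$$
Since $X$ is conformal, $d_I^{-\sigma}Z=0$. Since $dX^\flat$ has duality $-\sigma$, also $d_I^*Z=0$. These forms make up an eight-dimensional space $K_I$.

Conversely, suppose $a\in L^4(\mathbb R^4)$, $\nabla_Ia\in L^2$ and $L_Ia=0$. The Bianchi identity gives $J_I=2d_I^*d_I^{-\sigma}$. Testing with cutoffs of $a$ therefore gives $d_I^*a=0$ and $d_I^{-\sigma}a=0$.

After complexification, this system is two copies of the adjoint-valued Dirac equation. Transplant the spinors conformally to $S^4$, and let $t$ be the distance to $\infty$. The condition $a\in L^4$ becomes $t\psi\in L^4$. So $\psi\in L^{4/3}$, and the singularity at $\infty$ is removable. On $S^4$, the index theorem and the Lichnerowicz formula show that the adjoint Dirac operator of a charge-one instanton has a four-dimensional kernel (cf. [AHS]). The space of such $a$ thus has dimension at most eight, so it equals $K_I$.

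**Step 3: uniform invertibility.** Let $\hat Z$ be $Z$ multiplied by a cutoff equal to $1$ on $B_\rho(p)$ and supported in $B_{2\rho}(p)$. Then $\|\hat Z_{e,v}\|$ is uniformly comparable to $|(e,v)|$. For $|(e,v)|\le1$ we have $Z=O_*(\lambda^2w^{-3})$. Since $fb=O_*(w)$, it follows that $L_{A'}\hat Z=O(\lambda^2w^{-3})$. Hence
$$\|L_{A'}\hat Z\|_{\mathcal H^*}\le C\lambda^2\ell.\tag{10}$$
Let $K\subset\mathcal H$ be the $8n$-dimensional span of these forms. We claim that the restriction of the form $L_{A'}$ to $K^\perp$ has a uniformly bounded inverse.

If not, there are $\lambda\to0$, convergent parameters, and unit vectors $a\in K^\perp$ with $L_{A'}a\to0$ on $K^\perp$. By (10), $L_{A'}a\to0$ in $\mathcal H^*$. Pass to a subsequence.

Away from the centres, $a$ converges weakly. Points have zero $H^1$ capacity, so the limit lies in $\ker L_A=0$. After rescaling by $\lambda$ about a centre, the weak limit lies in $K_I$ by Step 2. It is also orthogonal to $K_I$ for the product $\int\langle\nabla_I\cdot,\nabla_I\cdot\rangle$, so it vanishes.

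Now $|F_{A'}|\le C(1+\lambda^2w^{-4})$, and this bound has $L^2$ norm $O(R^{-2})$ on the necks $R\lambda<r<1/R$. Hölder's inequality on the necks and Rellich's theorem elsewhere give $\int(1+|F_{A'}|)|a|^2\to0$. Then (2) forces $\|a\|\to0$, a contradiction.

**Step 4: the reduced equation.** By (1), (9) and the contraction principle, there is $a\in K^\perp$, continuous in $\tau$, with
$$d\mathcal E_{A'}(a)|_{K^\perp}=0,\qquad\|a\|\le C\beta\lambda^2\ell .$$
By (1), (8) and (10), for $|(e,v)|\le1$,
$$d\mathcal E_{A'}(a)\hat Z=\int_{B_\rho(p)}\langle J_I(fP),Z\rangle+O(\beta\lambda^4\ell^2).$$
Integrate by parts, using $J_I=2d_I^*d_I^{-\sigma}$ and $d_I^{-\sigma}Z=0$. The integral becomes
$$-2\int_{\partial B_\rho(p)}\langle d_I^{-\sigma}(fP),\nu\wedge Z\rangle
=-2\lambda^2\int_{\partial B_\rho(p)}\langle(dP)^{-\sigma},\nu\wedge(X\lrcorner d\theta)\rangle+O(\beta\lambda^4).$$

The form $(dP)^{-\sigma}$ is closed because $d^*dP=0$. Modulo an exact form, $X\lrcorner d\theta$ is the Lie derivative $\mathcal L_X\theta$. The definition of $\theta$ gives $\mathcal L_X\theta_z=-\partial_z\theta_z[\lambda e,qv]$. Also $dP$ and $db$ have the same one-jet at $p$. Differentiating (6) in $z$, we conclude that
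$$d\mathcal E_{A'}(a)\hat Z_{e,v}=8\pi^2\lambda^2\,dH^\sigma_{db}(z)[\lambda e,qv]+O(\beta\lambda^4\ell^2).$$

Define $G_{\lambda,i}$ by requiring the left side to equal $8\pi^2\lambda^2\beta\,G_{\lambda,i}[\lambda e,q_iv]$. This map has the stated expansion. If $G_\lambda=0$, then $a$ is a critical point of $\mathcal E_{A'}$, and Lemma 1(a) applies.

Finally, $F_{A'}-F_{I_i}$ is bounded near $p_i$, $A'\to A$ away from the centres, and $\|a\|\to0$. This gives the energy. ∎

### Varying the balancing conditions

**Lemma 4.** *Let $A$ be self-dual on a neighbourhood of $\bar B$. Let $z_l=(x_l,u_l)$, $1\le l\le m$, have distinct centres in $B$, with $u_l\ne0$. Then*
$$a\longmapsto\big(dH^-_{d_Aa}(z_l)\big)_l\in\mathbb R^{8m}$$
*is surjective on the space of smooth solutions of $d_A^*a=0$, $d_A^-a=0$ on $\bar B$. The same holds with the orientations reversed.*

*Proof.* The system is elliptic, and it is analytic in local Coulomb gauges. The target is finite-dimensional. By (LM), it therefore suffices to prove surjectivity for germs of solutions at a single centre, which we take to be $0$.

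Let $\Phi$ be a closed self-dual form whose coefficients are homogeneous polynomials of degree $j\in\{0,1\}$. Write $\Phi=dP$, with $P$ homogeneous of degree $j+1$ and $d^*P=0$. The Cauchy–Kovalevskaya theorem gives a local solution $a$ equal to $P$ on a hyperplane through $0$. Comparing Taylor coefficients gives $a=P+O(|x|^{j+2})$. Hence $d_Aa=\Phi+O(|x|^{j+1})$.

For $j=0$, $H^-_\Phi$ is an arbitrary traceless quadratic form. So $\partial_uH^-_\Phi$ at $u_l$ can be prescribed.

For $j=1$, this derivative is zero at $x=0$, and we must prescribe $\partial_xH^-_\Phi$. Its possible values form a subspace of $\mathbb R^4$. This subspace is invariant under right multiplication by unit quaternions, because those rotations fix $\omega^+$. It is nonzero: take $\Phi=\xi\operatorname{Re}(\zeta_1\,d\zeta_1\wedge d\zeta_2)$ in oriented complex coordinates, with suitable $\xi\in\mathfrak g$. So it is all of $\mathbb R^4$. ∎

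## 5. One instanton creates two balanced points

We need this step both for connections and for their linear analogue. By a *self-dual field* we mean one of the following:

* a self-dual connection $A$ on $\bar B$, with $\Phi=F_A$;
* a *linear field* $A=h+\sum\theta^+_{z_i}$, where $h$ is smooth on $\bar B$, $dh$ is self-dual, and the centres are distinct. Here $\Phi=dA$, the degree is the number of poles, and we only consider points away from the poles.

Instantons are inserted by Lemma 2 in the first case, and by adding $\lambda^2\sum\theta^+_{z_i}$ in the second. In both cases the boundary values converge as $\lambda\to0$, and the new form $\Phi$ satisfies (7).

Write $H^-_\Phi(x,u)=\langle Q(x)u,u\rangle$, with $Q(x)$ symmetric and traceless. By (4), the eigenvalues of $Q(x)$ are gauge invariant.

**Proposition 5.** *Let $A$ be a self-dual field of degree $j$ such that $Q(p)$ has four distinct eigenvalues at some $p\in B$. For every $n\geq1$ there are self-dual fields of the same kind that have degree $j+n+1$, have boundary values arbitrarily close to that of $A$, and have $2n$ balanced points with distinct centres.*

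*Proof.* **Step 1: one instanton creates a hypersurface on which $Q$ is singular.**

First observe that $\nabla_yW(y,v)\ne0$ whenever $y,v\neq0$. Indeed, if the gradient vanished, homogeneity would give $W=0$. The gradient of the numerator in (5) would then vanish too. This is impossible, because the numerator is a nondegenerate quadratic form in $y$.

Let $M=Q(p)$ have eigenvalues $\mu_1>\dots>\mu_4$. Since its trace is zero, $0<-\mu_4/3<\mu_1$. Choose $\kappa\in(-\mu_4/3,\mu_1)$ that is not an eigenvalue. For a unit vector $q$,
$$\det(M-\kappa+4\kappa qq^T)=\det(M-\kappa)\,\big(1+4\kappa\langle q,(M-\kappa)^{-1}q\rangle\big).$$
The last factor is positive at a top eigenvector and negative at a bottom eigenvector. Choose a unit vector $q$ at which it vanishes. The matrix on the left is a rank-one perturbation of an invertible matrix, so its kernel is exactly one-dimensional.

Insert an instanton with parameter $(p,q)$ and $\lambda^2=s^4$. By (5) and (7), as $s\to0$ the new quadratic form at $p+sy$ converges to
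$$u\longmapsto\langle Mu,u\rangle+W(y,\bar uq),$$
in $C^1$ on compact sets of $y\ne0$. At the real point $y=\kappa^{-1/4}$, this form has matrix $M-\kappa+4\kappa qq^T$. By the first observation, its simple zero eigenvalue has nonzero gradient in $y$.

Fix a small $s$. The new field then has a simple eigenvalue that vanishes, with nonzero gradient, along a piece of hypersurface $\Sigma\subset B$. From now on, $Q$ refers to this field.

**Step 2: each further instanton creates two balanced points.**

Choose $n$ distinct points of $\Sigma$. We insert one instanton near each of them, simultaneously, with $\lambda^2=s^5$ for a new small parameter $s$. We describe the unknowns and equations near one such point $x_0$.

Let $u_0$ be a unit vector spanning $\ker Q(x_0)$. Choose an orthonormal basis $e_1,\dots,e_4$ of $\mathbb H$ such that
$$\nabla_x\langle Q(x)u_0,u_0\rangle\big|_{x_0}=\mu e_2,\qquad\mu>0.$$
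The instanton depends on two real parameters $c$ and $t$:
$$p=x_0+sc\,e_2,\qquad q=\sqrt\mu\;u_0(e_1+te_2).$$
Let $Q_s$ be the matrix after the insertion. By (5) and (7),
$$Q_s(p+sy)=Q(x_0)+sT(y)+O(s^2)$$
in $C^1$ on compact sets of $y\neq0$, where
$$\langle T(y)u,u\rangle=\langle dQ(x_0)[ce_2+y]\,u,u\rangle+W(y,\bar uq).$$
The error is uniform for bounded values of the parameters of all $n$ instantons.

We seek balanced points of the form $x=p+sy$, $u=u_0+s\xi$, with $\xi\perp u_0$. The equations are $s^{-1}Q_s(x)u=0$ and $\nabla_x\langle Q_s(x)u,u\rangle=0$. As $s\to0$ their left sides converge locally uniformly, and the limiting equations are
$$Q(x_0)\xi+\Pi\,T(y)u_0=0,\qquad\phi=0,\qquad\nabla_y\phi=0.\tag{11}$$
Here $\Pi$ is the projection onto $u_0^\perp$, and
$$\phi=\mu^{-1}\langle T(y)u_0,u_0\rangle=c+y_2+W(y,e_1+te_2).$$
The first equation in (11) determines $\xi$, since $Q(x_0)$ is invertible on $u_0^\perp$.

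At $t=0$ we have $W=4y_1^2|y|^{-6}-|y|^{-4}$. At the two points $y^\pm=(\pm1,1,0,0)$, direct differentiation gives
$$W=\tfrac14,\qquad\nabla_yW=-e_2,\qquad\partial_tW=\pm1,$$
$$\nabla_y^2W=\begin{pmatrix}-3/2&\pm3/2\\ \pm3/2&7/2\end{pmatrix}\oplus\begin{pmatrix}-1&0\\0&-1\end{pmatrix}.$$
So for $(c,t)=(-5/4,0)$, both $y^+$ and $y^-$ are nondegenerate critical points of $\phi$ with critical value zero. The two critical values have the independent differentials $dc+dt$ and $dc-dt$.

Now take two copies of (11), one near $y^+$ and one near $y^-$, sharing the parameters $c,t$. These are 16 equations in the 16 unknowns $(y^+,\xi^+,y^-,\xi^-,c,t)$, and we have just shown that they have a nondegenerate solution.

Apply (Br) to the product of these $n$ systems. For all small $s$ we obtain $2n$ balanced points, and their centres are distinct. ∎

## 6. Proof of Theorem 1

Openness follows from Lemma 1(b), by extending a small change of the boundary value to a small one-form on $\bar B$.

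For density, fix $k$, $E_0$ and a nonempty open set $\mathcal O\subset\mathcal X$. Every modification below is taken small enough that the boundary value stays in $\mathcal O$.

**A self-dual filling.** At a point of $S^3$, restriction identifies $\Lambda^+$ with $\Lambda^2T^*S^3$. So $F_\gamma$ determines a matrix $Q$ at that point. The value of $F_\gamma$ at one point can be perturbed freely. We can therefore choose a real analytic $\gamma\in\mathcal O$ for which this matrix has distinct eigenvalues.

In radial gauge, with $|x|=e^t$, self-duality is the evolution equation $\partial_tA=*_{S^3}F_{A(t)}$. The Cauchy–Kovalevskaya theorem extends $\gamma$ to a self-dual connection on a shell around $S^3$. Apply (D) on a smaller closed shell, and restrict an approximating connection to $\bar B$. We obtain a self-dual connection of some degree $j$, with boundary value in $\mathcal O$, that satisfies the hypothesis of Proposition 5.

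**Balanced points.** Choose $n$ so large that $m=j+n+1-k$ satisfies
$$1\le m\le2n,\qquad4\pi^2m>E_0.$$
Apply Proposition 5 and then shrink. This gives a nondegenerate self-dual connection $A$ of degree $k+m$, defined on a neighbourhood of $\bar B$. It has balanced points $z_l=(x_l,u_l)$, $1\le l\le m$, with distinct centres in $B$. Choose a gauge with $A(x_l)=0$ for all $l$.

**A transverse family.** By Lemma 4, there is an $8m$-dimensional space $V$ of solutions of $d_A^*c=0$, $d_A^-c=0$ on which $c\mapsto(dH^-_{d_Ac}(z_l))_l$ is an isomorphism. These forms satisfy $J_Ac=2d_A^*d_A^-c=0$. Lemma 1(b) gives nondegenerate Yang–Mills connections $A_c=A+c+O(|c|^2)$ for small $c\in V$. The map
$$c\longmapsto\big(dH^-_{F_{A_c}}(z_l)\big)_l\tag{12}$$
has a nondegenerate zero at $c=0$.

Apply to $A_c$ the gauge transformation
$$\exp\Big(-\sum_l\chi_l\,A_c(x_l)[x-x_l]\Big).$$
This arranges $A_c(x_l)=0$ without changing the boundary value. By (4), it multiplies (12) by a matrix $1+O(|c|)$, so the zero remains nondegenerate. In the new gauge, $F_{A_c}$ and $dA_c$ have the same one-jet at each $x_l$.

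**Attaching anti-instantons.** Apply Lemma 3, Case I, with parameter $c$, the fixed configuration $(z_l)$, and all signs negative. The maps $G_\lambda$ converge uniformly to (12). By (Br), they have zeros $c_\lambda\to0$.

For small $\lambda$, the resulting Yang–Mills connection has degree $k$, energy greater than $E_0$, and boundary value in $\mathcal O$. Shrinking once more makes it nondegenerate. This proves density.

Finally, intersect these open dense sets over all $k\in\mathbb Z$ and $E_0\in\mathbb N$. Since $\mathcal X$ is a Fréchet space, Baire's theorem gives the second assertion. ∎

## 7. Proof of Theorem 2

### The limiting equations

For $\gamma\in\mathcal X$, let $h_\gamma$ be the solution, given by Hodge theory, of
$$d^*dh=0,\qquad d^*h=0,\qquad\iota^*h=\gamma .$$
Given signs $\sigma_1,\dots,\sigma_n$ and a configuration $z$ with distinct centres, put
$$\Theta_z=\sum_i\theta_i,\qquad\eta=\Theta_z+h_{\gamma-\iota^*\Theta_z},\qquad
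\mathcal B_i(z,\gamma)=dH^{\sigma_i}_{d(\eta-\theta_i)}(z_i).$$
In the last formula the two-form is held fixed when $H$ is differentiated.

Let $\mathcal V_{k,n}$ be the set of $\gamma$ for which $\mathcal B(\cdot,\gamma)$ has a nondegenerate zero, for some choice of $n$ signs with sum $k$. This set is open by the implicit function theorem.

Suppose $\gamma\in\mathcal V_{k,n}$, and let $z$ range over a small compact neighbourhood of such a zero. Subtract from $\eta$ the differential of $\sum_i\chi_i\,(\eta-\theta_i)(p_i)[x-p_i]$. This preserves $d\eta$ and $\iota^*\eta$, and puts us in Case II of Lemma 3 with $\lambda^2=\epsilon$. The maps $G_\lambda$ converge uniformly to $\mathcal B(\cdot,\gamma)$. By (Br), for all small $\epsilon$ the class $\mathcal A_k(\epsilon\gamma)$ contains a Yang–Mills connection of energy $4\pi^2n+o(1)$.

Define $\mathcal U_{k,N}$ to be the set of data that lie in $\mathcal V_{k,n}$ for at least $N+1$ values of $n$. It is open and has the property asserted in Theorem 2. By Baire's theorem, it is dense once we show that
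$$\bigcup_{n\ge M}\mathcal V_{k,n}\ \text{ is dense in }\mathcal X\text{ for every }M.\tag{13}$$

### Step 1: boundary values of linear self-dual fields are dense

Let $\mathcal C\subset\mathcal X$ be the closure of these boundary values. Coincident poles can be separated slightly, so $\mathcal C$ is a convex cone. By (3),
$$-\theta^+_{p,q}=\theta^+_{p,iq}+\theta^+_{p,jq}+\theta^+_{p,kq},$$
where $i,j,k$ are the quaternion units. Hence $\mathcal C$ is a linear subspace. It is invariant under $SO(4)$, since rotations take positive poles to positive poles.

Suppose $\mathcal C\ne\mathcal X$. The Hahn–Banach theorem and convolution over $SO(4)$ give a nonzero smooth $\mathfrak g$-valued two-form $\psi$ on $S^3$ such that $\int_{S^3}\langle\psi\wedge\gamma\rangle=0$ for all $\gamma\in\mathcal C$.

Exact forms lie in $\mathcal C$, so $\psi$ is closed. Write $\psi=d\gamma'$ and put $\Phi=dh_{\gamma'}$. Then $\iota^*\Phi=\psi$, and both $\Phi^+$ and $\Phi^-$ are closed. Testing against a primitive of $\Phi^+$ gives $\|\Phi^+\|_2^2=0$ by Stokes' theorem. Testing against the poles and using (6) then gives $H^+_\Phi\equiv0$. Thus $\Phi=0$, a contradiction.

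### Step 2: data for which $\mathcal B$ has a zero are dense

Let $\mathcal O\subset\mathcal X$ be nonempty and open. By Step 1, some linear self-dual field has boundary value in $\mathcal O$. Adding a primitive of a small constant self-dual form makes the eigenvalues of $Q$ distinct at some point.

Apply Proposition 5, with the same count as in §6. We obtain a linear self-dual field $A$ with boundary value in $\mathcal O$, with $k+m$ poles $z_i$, and with $m$ balanced points $z_l'=(x_l,u_l)$. All centres are distinct, and $m$ can be taken arbitrarily large.

Use Lemma 4 for the trivial connection, with the orientations reversed. It gives a smooth $h'$, with $dh'$ anti-self-dual, such that $A^-=h'+\sum_l\theta^-_{z_l'}$ satisfies
$$dH^+_{dA^-}(z_i)=0\qquad\text{for every }i.$$
For small $\delta>0$, put $\eta^0=A+\delta^2A^-$. Its boundary value lies in $\mathcal O$. Its configuration of poles $z^0$ consists of the positive poles $z_i$ and the negative poles $(x_l,\delta u_l)$. There are $n=k+2m$ poles, and their signs sum to $k$.

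The equations at the positive poles involve only the anti-self-dual part $\delta^2dA^-$, so they hold by the choice of $h'$. The equations at the negative poles involve only $dA$. They hold because a balanced point remains balanced when $u$ is rescaled. Therefore $\mathcal B(z^0,\iota^*\eta^0)=0$.

### Step 3: shrinking makes the zero nondegenerate

Write $\eta^0=\Theta_{z^0}+h^0$. For $R<1$ close to $1$, define $\mathcal B^R$ in the same way as $\mathcal B$, but on $B_R$, with datum the restriction of $\eta^0$ to $\partial B_R$. Then $\mathcal B^R(z^0)=0$ for every such $R$.

Let $h_R[\cdot]$ denote the Hodge extension from $\partial B_R$ defined as above. Up to an exact form, the field associated with $z$ is
$$\Theta_z+h^0-h_R[\Theta_z-\Theta_{z^0}].$$
So the derivative of $\mathcal B^R$ at $z^0$, regarded as a bilinear form, is $S-K_R$, where $K_R$ comes from the last term. By (5), $S$ is the Hessian of
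$$\sum_iH^{\sigma_i}_{dh^0}(z_i)+\sum_{\sigma_i=+,\ \sigma_l=-}W(p_l-p_i,\bar q_lq_i).$$
In particular, $S$ is symmetric and independent of $R$.

For a tangent vector $\zeta$ at $z^0$, let $\dot\Theta_\zeta=\dot\Theta^+_\zeta+\dot\Theta^-_\zeta$ be the derivative of $\Theta_z$, split according to the signs of the poles. Differentiating (6) gives
$$4\pi^2K_R(\zeta,\zeta')=\sum_\sigma\int_{\partial B_R}\big\langle(dh_R[\dot\Theta_\zeta])^{-\sigma},\,\nu\wedge\dot\Theta^\sigma_{\zeta'}\big\rangle .$$

Let $\varrho$ be inversion in $\partial B_R$. The form $\varrho^*d\dot\Theta_\zeta^\sigma$ is closed, has duality $-\sigma$, and is square integrable on $B_R\setminus\{0\}$. It therefore extends smoothly over $0$. Its tangential boundary value is that of $d\dot\Theta^\sigma_\zeta$. A closed and coclosed two-form on a ball is determined by its tangential boundary value, so
$$dh_R[\dot\Theta^\sigma_\zeta]=\varrho^*d\dot\Theta^\sigma_\zeta.$$
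In the boundary integral, replace $\dot\Theta^\sigma_{\zeta'}$ by $h_R[\dot\Theta^\sigma_{\zeta'}]$. Stokes' theorem and conformal invariance then give
$$4\pi^2K_R(\zeta,\zeta')=\int_{|x|>R}\langle d\dot\Theta_\zeta,d\dot\Theta_{\zeta'}\rangle .\tag{14}$$

If $\zeta\ne0$, then $d\dot\Theta_\zeta$ is singular at some centre. Indeed, a nonzero variation of $p_i$ contributes a nonzero term homogeneous of degree $-5$, and a nonzero variation of $q_i$ contributes one of degree $-4$. Since $d\dot\Theta_\zeta$ is analytic away from the centres, it cannot vanish on any shell.

By (14), the ordered eigenvalues of the symmetric form $S-K_R$ are therefore strictly increasing in $R$. So $S-K_R$ is singular for at most $8n$ values of $R$. Choose another value close to $1$, and pull back by $x\mapsto Rx$. This takes $\theta^\sigma_z$ to $\theta^\sigma_{z/R}$, and the new function $H$ at $z/R$ equals the old one at $z$. We obtain a datum in $\mathcal O\cap\mathcal V_{k,n}$.

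Since $n=k+2m$ can be arbitrarily large, this proves (13), and with it Theorem 2. ∎

## References

[AHS] M. F. Atiyah, N. J. Hitchin, I. M. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London A 362 (1978), 425–461.

[D] S. K. Donaldson, *The approximation of instantons*, Geom. Funct. Anal. 3 (1993), 179–200.

[I] T. Isobe, *Non-existence and uniqueness results for boundary value problems for Yang–Mills connections*, Proc. Amer. Math. Soc. 125 (1997), 1737–1744.

[IM0] T. Isobe, A. Marini, *On topologically distinct solutions of the Dirichlet problem for Yang–Mills connections*, Calc. Var. 5 (1997), 345–358.

[IM] T. Isobe, A. Marini, *Small coupling limit and multiple solutions to the Dirichlet problem for Yang–Mills connections in 4 dimensions*, Parts I–III, arXiv:1005.5379, 1005.5386, 1006.2569.

[M] A. Marini, *Dirichlet and Neumann boundary value problems for Yang–Mills connections*, Comm. Pure Appl. Math. 45 (1992), 1015–1050.

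[MR] L. Martinazzi, T. Rivière, *Gluing instantons à la Brezis–Coron in dimension four and the dipole construction*, C. R. Math. 363 (2025), 1219–1261.

[N] R. Narasimhan, *Analysis on Real and Complex Manifolds*, North-Holland, 1968.

[S] S. Smale, *On the Morse index theorem*, J. Math. Mech. 14 (1965), 1049–1055.

[T1] C. H. Taubes, *Self-dual Yang–Mills connections on non-self-dual 4-manifolds*, J. Differential Geom. 17 (1982), 139–170.

[T2] C. H. Taubes, *Path-connected Yang–Mills moduli spaces*, J. Differential Geom. 19 (1984), 337–392.

[WY] A. Waldron, H. Yin, *The Yang–Mills equation near instanton-anti-instanton configurations*, arXiv:2604.15200.

[Y] H. Yin, *On the blow-up of Yang–Mills fields in dimension four*, arXiv:2303.14015.
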